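\documentclass[amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{Compact stars with exotic matter near the limit of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how compact an anisotropic star can be if it passes the usual tests of physical acceptability: regularity, decreasing density and pressures, the energy conditions, causality, and the cracking and adiabatic index criteria. The known Tolman VII stars with the equation of state (EoS) $p_r=A\rho-B\rho^{1/n}$, $0<A\le1$, are shown to obey $M/R\le 2/5$. By extending the metric we obtain exact solutions with the same EoS that pass all these tests and reach $M/R=0.427$ for $n=2$ and $M/R=0.445$, beyond the Buchdahl limit, for all large $n$. We then prove that every acceptable star has $M/R<0.455$, whatever its EoS or metric. The limiting compactness is thus $0.450\pm0.005$. The standard bound $z_s\le5.211$ on the surface redshift of anisotropic stars is lowered to $z_s<2.6$ under its original hypotheses, and to $z_s<7/3$ when radial causality is added. All inequalities are established analytically.
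\end{abstract}

\maketitle

\section{Introduction}

Compact stars contain matter above nuclear density, where the equation of state (EoS) is poorly known. Exotic phases may be present, and the radial pressure $p_r$ may differ from the tangential pressure $p_t$ \cite{BL}. Exact solutions of Einstein's equations show which masses $M$ and radii $R$ such matter can support, while general inequalities show which it cannot. For anisotropic stars there has been a wide gap between the two.

Singh, Ali, Rahaman and Nasri \cite{Singh} combined the Tolman VII potential \cite{Tolman} with the EoS $p_r=A\rho-B\rho^{1/n}$, whose $n=2$ case comes from emergent universe models \cite{Mukherjee}. They integrated the field equations, constructed mass-radius curves, and checked acceptability graphically for a star with $M/R\approx0.185$. Anisotropic solutions beyond the Buchdahl limit $M/R=4/9$ \cite{Buchdahl} are also known \cite{BL,Lake,Arias,Putta}; those of \cite{Lake}, for instance, violate the dominant energy condition by construction. We know of none that has been proved to pass all the tests used in \cite{Singh}. Lists of such tests are discussed in \cite{Ivanov17,Suarez}.

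The upper bound normally quoted for these models is due to Guven and \'O Murchadha \cite{Guven} and Ivanov \cite{Ivanov02}; see also \cite{Barraco}. It states that a star with non-increasing density, $p_r\ge0$ and $p_t\le\rho$ has $2M/R\le0.974$ and surface redshift $z_s\le5.211$, and it remains in use \cite{Nazeer}. Without monotonicity, the dominant energy condition gives $2M/R\le48/49$ by Andr\'easson's inequality \cite{Andreasson}, which Karageorgis and Stalker improved to about $0.963$ \cite{KS}. Ivanov \cite{Ivanov02} left open what causality would add. Numerical studies give $M/R\lesssim0.364$ for causal perfect fluids and $M/R\lesssim0.462$ for a family of causal elastic materials, and the latter value is conjectured to bound all admissible elastic bodies \cite{Alho}.

The aim of this paper is to nearly close the gap. We construct acceptable exact solutions with the EoS of \cite{Singh} and $2M/R=0.89$, whereas the acceptable stars of that paper cannot exceed $0.8$. We then prove $2M/R<0.923$ under Ivanov's hypotheses, and $2M/R<0.91$ when radial causality is added.

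Section \ref{s2} gives the field equations and the acceptability conditions, and Sec.~\ref{s3} the solutions. Their regularity, matching and energy conditions are treated in Secs.~\ref{s4}--\ref{s6}, and the stability criteria in Sec.~\ref{s7}. The upper bounds are derived in Sec.~\ref{s8}. We conclude in Sec.~\ref{s9}.

\section{Interior space-time and field equations}\label{s2}

With $G=c=1$ we write the interior metric as
\begin{equation}
ds^2=y^2dt^2-Z^{-1}dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad Z=1-\frac{2m(r)}{r}.
\end{equation}
Let $x=r^2/R^2$. A dot denotes $d/dx$ and a prime $d/dr$. We use the dimensionless quantities
\begin{equation}
(D,P,Q)=8\pi R^2(\rho,p_r,p_t),\qquad \delta=Q-P,\qquad \mu=\frac{1-Z}{x}.
\end{equation}
Einstein's equations are then equivalent to
\begin{eqnarray}
D&=&\mu-2\dot Z,\label{f1}\\
P&=&4Z\,\dot y/y-\mu,\label{f2}\\
\delta&=&x\left[\dot P+\frac{(D+P)(\mu+P)}{4Z}\right].\label{f3}
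\end{eqnarray}
The subscripts $c$ and $s$ refer to the center and the surface. We take $\rho$, $p_r$ and $p_t$ to be continuously differentiable on $[0,R]$.

Following the tests applied in \cite{Singh}, we call a star \emph{acceptable} if the following conditions hold.
\begin{itemize}
\item[(C1)] The center is regular, $y$ and $Z$ are positive, and the metric joins the Schwarzschild exterior at $r=R$, where $p_r=0$.
\item[(C2)] $0<p_r\le\rho$ and $0<p_t\le\rho$ for $r<R$.
\item[(C3)] $\rho'\le p_r'\le p_t'\le0$. Thus all three profiles decrease outwards, and $v_r^2=dp_r/d\rho$ and $v_t^2=dp_t/d\rho$ obey $0\le v_t^2\le v_r^2\le1$. This combines causality with the cracking criterion \cite{Abreu}.
\item[(C4)] The adiabatic index $\Gamma=v_r^2(\rho+p_r)/p_r$ satisfies, at every point, the criterion of \cite{Chan} in the form used in \cite{Singh}:
\begin{equation}
\Gamma>\frac43+\max_r{\cal K},\qquad
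{\cal K}=\frac{4(p_t-p_r)}{3r|p_r'|}+\frac{8\pi r\rho p_r}{3|p_r'|}
=\frac{2\delta}{3x|\dot P|}+\frac{DP}{6|\dot P|}.\label{chs}
\end{equation}
\end{itemize}

\section{An extended solution}\label{s3}

We add two terms to the Tolman VII potential and keep the EoS:
\begin{equation}
Z=1-ax+bx^2-cx^3+fx^4,\qquad p_r=A\rho-B\rho^{1/n}.\label{ans}
\end{equation}
The cubic term was used for perfect fluids by Jiang and Yagi \cite{Jiang}. As in \cite{Singh}, we take $0<A\le1$, $B>0$ and $n>1$, and we include the bag model limit $n=\infty$. Writing $D_s$ for the positive zero of the EoS, Eqs.~(\ref{f1}) and (\ref{f2}) give
\begin{eqnarray}
D&=&3a-5bx+7cx^2-9fx^3,\\
P&=&A\left(D-D_s^{1-1/n}D^{1/n}\right),\label{P}\\
y&=&F\exp\left[\int_1^x\frac{\mu+P}{4Z}\,dx\right],\label{y}
\end{eqnarray}
and $Q$ follows from Eq.~(\ref{f3}). The solution of \cite{Singh} is the case $c=f=0$.

We single out two members for which $P$ is a polynomial, so that the integral in Eq.~(\ref{y}) is elementary. They are best written in terms of $\zeta=1-x\in[0,1]$. All decimal coefficients of polynomials in this paper are exact.

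\emph{Model I} has $A=1$, $n=2$ and $(a,b,c,f)=(1.4,\,0.63,\,27/320,\,0)$. With $\kappa=21/320$,
\begin{eqnarray}
1600Z&=&233+629\zeta+603\zeta^2+135\zeta^3,\qquad 1600\mu=1367+738\zeta+135\zeta^2,\nonumber\\
D&=&\kappa(5+3\zeta)^2,\qquad P=3\kappa\zeta(5+3\zeta).\label{mI}
\end{eqnarray}
Equation (\ref{f3}) and its derivative yield
\begin{equation}
\delta=\frac{\kappa\,xT_{\rm I}}{6400Z},\qquad
\dot\delta=\frac{\kappa\,U_{\rm I}}{(3200Z)^2},\qquad
\dot Q=-\frac{\kappa\,Y_{\rm I}}{(3200Z)^2}.\label{dI}
\end{equation}

\emph{Model II} has $A=1$, $n=\infty$ and $(a,b,c,f)=(1.41,\,0.67,\,0.2,\,0.05)$. Here
\begin{eqnarray}
Z&=&0.11+0.47\zeta+0.37\zeta^2+0.05\zeta^4,\qquad \mu=0.89+0.42\zeta+0.05\zeta^2+0.05\zeta^3,\nonumber\\
D&=&1.83+P,\qquad P=1.9\zeta+0.05\zeta^2+0.45\zeta^3,\label{mII}
\end{eqnarray}
and
\begin{equation}
\delta=\frac{xT_{\rm II}}{4Z},\qquad \dot\delta=\frac{U_{\rm II}}{4Z^2},\qquad \dot Q=-\frac{Y_{\rm II}}{4Z^2}.\label{dII}
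\end{equation}
The polynomials $T$, $U$ and $Y$ are listed in Table \ref{tab}. Model II is extended to finite $n$ in Sec.~\ref{finite}.

\begin{table}[h]
\caption{Coefficients of $\zeta^k$ in the polynomials of Eqs.~(\ref{dI}) and (\ref{dII}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{rrrrrrr}
$k$&$T_{\rm I}$&$U_{\rm I}$&$Y_{\rm I}$&$T_{\rm II}$&$U_{\rm II}$&$Y_{\rm II}$\\ \hline
0&20195&2304098&953242&0.7927&0.01849&0.07347\\
1&64824&19975236&1520412&4.0116&0.26047&0.53021\\
2&74223&53996286&7706262&5.494&2.425425&$-0.021245$\\
3&38718&83741256&14265792&$-0.358$&4.7891&$-1.46654$\\
4&9720&88721406&2431782&1.62&0.684095&2.211485\\
5&&59427108&$-11250900$&0.12&1.46492&0.82956\\
6&&21498210&$-8682390$&0.18&1.37&$-0.27134$\\
7&&2624400&$-1312200$&&0.4188&$-0.1502$\\
8&&&&&0.408&$-0.1892$\\
9&&&&&$-0.006$&0.007\\
10&&&&&0.027&$-0.0135$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Non-singular and monotonic nature of the solutions}\label{s4}

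Equations (\ref{mI}) and (\ref{mII}) show that $Z$, $\mu$ and $D$ are positive on $[0,1]$, that $P>0$ for $x<1$, and that $\dot D,\dot P<0$. Hence $y>0$, and all quantities are analytic in $r^2$. At the center $Z=1$ and $\delta=0$, so there is no singularity. The central values $(D_c,P_c)$ are $(4.2,\,1.575)$ in Model I and $(4.23,\,2.4)$ in Model II.

The four polynomials $U$ and $Y$ are positive for $0\le\zeta\le1$:
\begin{itemize}
\item $U_{\rm I}$ has positive coefficients.
\item The coefficients of $Y_{\rm I}$ change sign once, after $\zeta^4$. Hence $Y_{\rm I}\ge\zeta^4Y_{\rm I}(1)=5632000\,\zeta^4$, and also $Y_{\rm I}(0)>0$.
\item The only negative term of $U_{\rm II}$ is dominated by the term before it.
\item In $Y_{\rm II}$ the terms of degree five and higher add up to at least $0.2\zeta^5$. Completing the square shows that those of degree three and four add up to at least $-\zeta^2/4$. Hence $Y_{\rm II}\ge0.07+0.53\zeta-0.28\zeta^2>0$.
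\end{itemize}
In both models, therefore,
\begin{equation}
\dot P<\dot Q<0\qquad(0\le x\le1).\label{mono}
\end{equation}
In particular the anisotropy increases from zero at the center to its maximum at the surface.

\section{Boundary conditions and values of the constants}\label{s5}

Matching to the Schwarzschild exterior requires $y^2=Z=1-2M/R$ and $P=0$ at $x=1$. This gives
\begin{equation}
\frac{2M}{R}=a-b+c-f,\qquad F=\sqrt{1-\frac{2M}{R}},\qquad
8\pi R^2\rho_s=D_s=3a-5b+7c-9f,\qquad B=A\rho_s^{1-1/n}.
\end{equation}
The constant $B$ thus only fixes the scale $R$. With $z_s=1/F-1$ we find
\begin{eqnarray}
\text{Model I:}&&\quad M/R=1367/3200\approx0.427,\quad D_s=105/64,\quad z_s\approx1.62,\\
\text{Model II:}&&\quad M/R=0.445>4/9,\quad D_s=1.83,\quad z_s\approx2.015.
\end{eqnarray}
Together with Sec.~\ref{s4}, this establishes (C1).

\section{Energy conditions}\label{s6}

Since $D>0$ and $Q\ge P\ge0$, the null, weak and strong energy conditions hold. The dominant energy condition reduces to $Q\le D$. By Eq.~(\ref{mono}),
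\begin{eqnarray}
\text{Model I:}&&\quad D-Q\ge D_s-P_c=105/64-1.575>0,\\
\text{Model II:}&&\quad D-Q=1.83-\delta\ge1.83-0.7927/0.44>0.
\end{eqnarray}
Both models therefore satisfy (C2).

\section{Stability criteria and equilibrium}\label{s7}

\subsection{Balance of forces}

By Eq.~(\ref{f2}), Eq.~(\ref{f3}) is the Tolman--Oppenheimer--Volkoff equation
\begin{equation}
-(\rho+p_r)\frac{y'}{y}-p_r'+\frac{2(p_t-p_r)}{r}=0 .
\end{equation}
The gravitational, hydrostatic and anisotropic forces thus cancel identically.

\subsection{Causality and cracking}

The EoS gives
\begin{equation}
v_r^2=A\left[1-\frac1n\left(\frac{D_s}{D}\right)^{1-1/n}\right]\in(0,1].\label{vr}
\end{equation}
Dividing Eq.~(\ref{mono}) by $\dot D<0$ gives $0<v_t^2<v_r^2$, so (C3) holds.

\subsection{Adiabatic index}

Because $Q$ decreases, $\delta\le P_c-P$. We use this to bound ${\cal K}$ in Eq.~(\ref{chs}).

In Model I, $\Gamma=2+D_s/(2P)\ge2+25/48>2.52$, while
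\begin{equation}
{\cal K}\le\frac23\,\frac{8+3\zeta}{5+6\zeta}+\zeta\,\frac{\kappa(5+3\zeta)^3}{6(5+6\zeta)}
\le\frac23(1.6-0.6\zeta)+0.51\zeta<1.18 .
\end{equation}
Here the convex function $(8+3\zeta)/(5+6\zeta)$ was replaced by its chord, and the increasing factor multiplying $\zeta$ was bounded at $\zeta=1$. Thus $4/3+\max{\cal K}<2.52$.

In Model II, $\Gamma=2+D_s/P\ge2.7625$. Moreover
\begin{equation}
4|\dot P|-\frac{3(P_c-P)}{x}=0.4-1.1\zeta+4.05\zeta^2>0,\qquad
3|\dot P|-4P=0.45+5x-1.55x^2+1.8x^3>0 .
\end{equation}
Hence $4/3+\max{\cal K}\le4/3+8/9+4.23/8<2.752$.

Condition (C4) follows, and so \emph{Models I and II are acceptable}.

\subsection{Harrison--Zeldovich--Novikov criterion}

As in \cite{Singh}, we vary the central density through $a$ alone, which raises $\rho(r)$ by a constant. We also hold the EoS fixed, so that the surface moves to the new point where $\rho=\rho_s$. Then
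\begin{equation}
\frac{dM}{d\rho_c}=\frac{4\pi R^3}{3}+\frac{4\pi R^2\rho_s}{|\rho'(R)|}>0 ,
\end{equation}
and the static criterion is met along this sequence.

\subsection{Extension to finite $n$}\label{finite}

Keep the function $Z$ of Model II, and hence $D$ and $M/R$, but let $A\le1$ and $n$ vary in Eq.~(\ref{P}). Then $P>0$ for $x<1$, $P(1)=0$, and $v_r^2\le1$ by Eq.~(\ref{vr}).

Since $D\ge1.83$, as $(A,1/n)\to(1,0)$ the function $P$ and its first two derivatives converge uniformly to those of Model II. The same is then true of $Q$, $\dot Q$, $\dot\delta$, ${\cal K}$ and $1/\Gamma$. The remaining conditions,
\[
\dot\delta>0,\qquad \dot Q<0,\qquad Q<D,\qquad (4/3+\max{\cal K})/\Gamma<1,
\]
hold strictly on the closed interval $[0,1]$ in Model II, so they persist. Hence \emph{for all sufficiently large $n$ and all $A\le1$ sufficiently close to $1$, the nonlinear EoS admits an acceptable exact solution with $M/R=0.445$}.

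\section{Maximum compactness and mass}\label{s8}

\subsection{Limit of the Tolman VII family}

We first show that the extra terms in Eq.~(\ref{ans}) are needed. Consider an acceptable star with $c=f=0$, and put
\[
\gamma=1-1/n,\qquad \xi=D_s/D_c,\qquad \eta=\xi^\gamma,\qquad \omega=P_c/D_c=A(1-\eta).
\]
Then $0<\xi\le\eta\le1-\omega$. Also $5b=3a(1-\xi)$, so $2M/R=a(2+3\xi)/5$.

By Eq.~(\ref{f3}), $\dot Q(0)=-10b\,v_c^2+\frac34a^2(1+\omega)(1+3\omega)$, where $v_c^2=A(1-\eta+\gamma\eta)$ is the central value of $v_r^2$. The condition $\dot Q(0)\le0$ therefore reads
\begin{equation}
\frac{M}{R}\le\frac45\,\frac{(2+3\xi)(1-\xi)v_c^2}{(1+\omega)(1+3\omega)}.\label{t7}
\end{equation}
The inequality $\gamma\tanh\ell\le\tanh\gamma\ell$, with $\ell=-\frac12\ln\xi$, states that $\gamma(1-\xi)/(1+\xi)\le(1-\eta)/(1+\eta)$. Consequently
\begin{equation}
(1-\xi)v_c^2\le\omega\left[2-\frac{1+\xi}{1+\eta}\right]\le\omega\left[2-\frac{1+\xi}{2-\omega}\right].
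\end{equation}
The product of $2+3\xi$ and the last bracket has $\xi$-derivative $(7-6\omega-6\xi)/(2-\omega)$, which is positive for $\xi\le1-\omega$. The product is thus at most its value $5-3\omega$ at $\xi=1-\omega$. Equation (\ref{t7}) becomes
\begin{equation}
\frac MR\le\frac45\,\frac{\omega(5-3\omega)}{(1+\omega)(1+3\omega)}
=\frac25\left[1-\frac{(1-3\omega)^2}{(1+\omega)(1+3\omega)}\right]\le\frac25 .\label{b0}
\end{equation}
So \emph{no acceptable Tolman VII star with $0<A\le1$, $B>0$ and $n>1$ exceeds $M/R=2/5$}. Both of our models do.

\subsection{General bound from the dominant energy condition}

We now drop the ansatz (\ref{ans}) and assume only (C1) and Ivanov's hypotheses
\begin{equation}
\rho\ge0,\qquad\rho'\le0,\qquad p_r\ge0,\qquad p_t\le\rho.\label{H}
\end{equation}
We regard the star as a curve in a space of scale-invariant variables and exhibit barriers that it cannot cross. This strategy goes back to Bondi \cite{Bondi64} and was made rigorous in \cite{KS}. The barriers below are designed to exploit the monotonicity conditions.

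Define
\begin{equation}
s=\sqrt Z,\quad u=\frac{2m}{r}=1-s^2,\quad h=\frac{rs\,y'}{y},\quad g=8\pi r^2\rho-u,
\end{equation}
and let a subscript $\tau$ denote the outward derivative $rs\,d/dr$. The field equations become
\begin{equation}
s_\tau=-\frac g2,\qquad 8\pi r^2p_r=2sh-u,\qquad (h+s)_\tau=8\pi r^2p_t-h^2.\label{sys}
\end{equation}
The last of these is the tangential equation $8\pi p_t=Z(y''+y'/r)/y+\frac12Z'(y'/y+1/r)$.

A non-increasing density does not exceed its mean value, so $8\pi r^2\rho\le3u$. The hypotheses (\ref{H}) thus give $0<s\le1$ and
\begin{equation}
g\le2u,\qquad h\ge\frac{u}{2s},\qquad h_\tau\le u-h^2+\frac32g.\label{ineq}
\end{equation}
At the center $s=1$ and $h=0$.

Let $\psi(s)=\frac{15}{8}-\frac s2-s^2$, which is positive on $[0,1]$, and fix $\epsilon>0$. The function $h-\psi(s)-\epsilon$ is negative at the center. At a first zero its $\tau$-derivative would be non-negative. However, Eq.~(\ref{ineq}) gives there
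\begin{equation}
(h-\psi)_\tau\le u-h^2+\left(\frac54-s\right)g<\left(\frac72-2s\right)u-\psi^2=-\left(s^2-\frac s2-\frac18\right)^2\le0 .
\end{equation}
No such zero exists, and letting $\epsilon\to0$ gives $h\le\psi(s)$ throughout the star.

Combining this with $h\ge u/(2s)$ yields $8s^3-15s+4\le0$. This cubic is decreasing on $[0,5/18]$ and positive at $5/18$, so $s>5/18$. Therefore \emph{every star obeying (C1) and (\ref{H}) satisfies, at all radii,}
\begin{equation}
\frac{2m(r)}{r}<\frac{299}{324}<0.923,\qquad\text{and hence}\qquad z_s<2.6 .\label{b1}
\end{equation}

This bound is close to optimal. Take a sphere of constant density with $p_t=\rho$; similar spheres were studied by Bondi \cite{Bondi92}. Then $s_\tau=-u$ and $h_\tau=4u-h^2$, so $y$ obeys the Legendre equation $\frac{d}{ds}\big[(1-s^2)\frac{dy}{ds}\big]=4y$. The solution regular at $s=1$ has $h\simeq4(1-s)$ there, so it starts above $\psi_-=(1-s)(1.8+1.5s)$. At a point where $h=\psi_-$ we would have
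\begin{equation}
(h-\psi_-)_\tau=(1-s)\,(0.46-1.46s+0.15s^2+2.25s^3)>0 ,
\end{equation}
since the cubic is convex and lies above its tangent $0.0195625+0.041875s$ at $s=0.45$. Hence $h>\psi_-$ for $s<1$.

For $0.29\le s<1$ we have $\psi_->u/(2s)$, and so $p_r>0$. The surface, which exists by Eq.~(\ref{b1}), thus has $s<0.29$, that is, $2M/R>0.915$.

\subsection{General bound from causality}

We now add to (\ref{H}) the radial causality condition $\rho'\le p_r'$. Nothing is assumed about $v_t$, cracking or $\Gamma$. For $E=8\pi r^2(\rho-p_r)$ we have
\begin{equation}
E_\tau\le2sE,\qquad g=E+2sh-2u.\label{E}
\end{equation}
Introduce
\begin{equation}
\varphi(s)=1.73-0.5s-0.75s^2,\qquad X=E+5s-3.7,\qquad V=h-\varphi(s)+\chi(X),
\end{equation}
where $\chi=0$ for $X\le0$, $\chi=X^2/3$ for $0\le X\le3/4$, and $\chi=3/16$ for $X\ge3/4$.

At the center $V=3/16-0.48<0$. Suppose that $s$ reaches $0.3$. At the first radius where it does, $h\ge0.91/0.6>1.5125=\varphi(0.3)$, so $V>0$. Hence $V$ has a first zero, at which $0.3\le s\le1$. We exclude the three possible ranges of $X$ at this zero in turn.

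\emph{(i) $X\ge3/4$.} Here $h=\varphi-3/16$ and $E\ge4.45-5s$. By Eq.~(\ref{E}),
\begin{equation}
g-2u\ge0.45-1.915s+3s^2-1.5s^3=1.5(1-s)(s-0.5)^2+0.075-0.04s>0,
\end{equation}
which contradicts Eq.~(\ref{ineq}).

In the other two ranges $V$ is differentiable, and a first zero requires $V_\tau\ge0$.

\emph{(ii) $0\le X<3/4$.} Equations (\ref{sys}), (\ref{ineq}) and (\ref{E}) give
\begin{equation}
V_\tau\le W\equiv u-h^2+\left(\frac{5-3s}{4}-\frac{5X}{3}\right)g+\frac43sXE .
\end{equation}
At the zero, $h=\varphi-X^2/3$ and $g=g_0+X-\frac23sX^2$, with $g_0=1.7-1.54s+s^2-1.5s^3$. Substituting, and writing $\sigma=s-\frac12\in[-0.2,0.5]$, we obtain
\begin{eqnarray}
W&=&W_0+W_1X+W_2X^2,\\
W_0&=&-0.05211875+0.03\sigma-\sigma^2\,[\,0.46875+2.25\sigma-0.5625\sigma^2\,],\label{W0}\\
3W_1&=&0.0625+0.875\sigma-13.75\sigma^2+7.5\sigma^3,\\
W_2&=&\frac{s-3.08}{6}+\frac{10sX-X^2}{9}.
\end{eqnarray}

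The bracket in Eq.~(\ref{W0}) increases with $\sigma$. For $\sigma\le0$ it exceeds $-0.004$, so $W_0<-0.052+0.0002$. For $\sigma\ge0$ it is at least $0.46875$, so $W_0<-0.052+0.03^2/1.875$. In both cases $W_0<-0.05$.

Next, $W_2$ increases with $X$, and its value at $X=3/4$ is less than $\sigma-0.07$. Therefore
\begin{equation}
W\le W_0+X\max\left\{W_1,\;W_1+\tfrac34(\sigma-0.07)\right\}.
\end{equation}
Since $\sigma\le0.5$, we have $7.5\sigma^3\le3.75\sigma^2$, and so
\begin{eqnarray}
3W_1&\le&0.0625+0.875\sigma-10\sigma^2<0.15,\\
3W_1+\tfrac94(\sigma-0.07)&\le&-0.095+3.125\sigma-10\sigma^2<0.15 .
\end{eqnarray}
It follows that $V_\tau\le W<-0.05+\frac34(0.05)<0$, a contradiction.

\emph{(iii) $X<0$.} Here $h=\varphi$ and $g=g_0+X<g_0$. Then $V_\tau\le u-\varphi^2+\frac14(5-3s)g<W_0<0$, again a contradiction.

Thus $s>0.3$ everywhere. \emph{Every star obeying (C1), (\ref{H}) and $\rho'\le p_r'$ satisfies, at all radii,}
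\begin{equation}
\frac{2m(r)}{r}<0.91,\qquad\text{and hence}\qquad z_s<\frac73 .\label{b2}
\end{equation}
The constant density sphere above shows that this fails without causality.

All acceptable stars meet these hypotheses. Combining Eq.~(\ref{b2}) with Model II, we arrive at
\begin{equation}
0.445\;\le\;\sup_{\text{acceptable stars}}\frac MR\;\le\;0.455 .\label{main}
\end{equation}

\subsection{Maximum mass}

From $\rho\ge\rho_s$ we have $8\pi\rho_sR^2\le6M/R$, and so $8\pi\rho_sM^2\le6(M/R)^3<6(0.455)^3$. Model II has $M\sqrt{8\pi\rho_s}=0.445\sqrt{1.83}$. The supremum $M_{\max}$ of the masses of acceptable stars with a given surface density $\rho_s>0$ therefore obeys
\begin{equation}
0.601<M_{\max}\sqrt{8\pi\rho_s}<0.752 .
\end{equation}
The perfect fluid with the stiffest causal EoS, $p=\rho-\rho_s$, reaches only $0.427$ in these units \cite{Koranda}. Model II has the same radial EoS and is $41\%$ heavier. For $\rho_s=150~{\rm MeV/fm^3}$ it has $M\approx5.8M_\odot$ and $R\approx19$~km, compared with $4.1M_\odot$ for the perfect fluid.

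\section{Discussion and conclusion}\label{s9}

With the Tolman VII potential, the EoS $p_r=A\rho-B\rho^{1/n}$ gives acceptable stars of compactness at most $0.4$. One more term in the potential allows $0.427$ for $n=2$, and two more allow $0.445$ for large $n$. The usual acceptability conditions therefore do not enforce the Buchdahl limit. By Eq.~(\ref{main}), no other EoS or metric can raise the compactness of Model II by more than $2.3\%$.

The upper bounds apply to any anisotropic model in general relativity that meets their hypotheses. Under Ivanov's hypotheses the best constant for $2M/R$ lies between $0.915$ and $0.923$, in place of $0.974$. With causality it lies between $0.89$ and $0.91$, which answers the question raised in \cite{Ivanov02} to this accuracy. Equation (\ref{b1}) also gives $M/R<0.4615$. This confirms the bound $0.462$ conjectured in \cite{Alho} for all bodies with non-increasing density and non-negative radial pressure, whatever the material.

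Three limitations should be noted.
\begin{itemize}
\item We have not found the exact value of the supremum in Eq.~(\ref{main}).
\item Some authors add the trace condition $p_r+2p_t\le\rho$ to the list of tests \cite{Ivanov17,Suarez}. It is not imposed in \cite{Singh}, and our models do not satisfy it. No star beyond the Buchdahl limit can \cite{Andreasson}.
\item The criteria of Sec.~\ref{s7} are tests on the static profiles, as they are in \cite{Singh}. They do not prove dynamical stability, which depends on a constitutive law for the perturbed matter. The causal elastic stars of \cite{Alho} become radially unstable above $M/R\approx0.389$, so that requirement may well lower the limit.
\end{itemize}
The bounds (\ref{b1}) and (\ref{b2}) remain valid under any such further condition.

\end{document}
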